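\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,titlesec,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\titleformat{\section}[hang]{\large\bfseries}{\thesection\hspace{10pt}|\hspace{10pt}}{0pt}{}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Memory Criteria\\ for Stable Random Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

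\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the conditions of Makogin, Oesting, Rapp and Spodarev for short and long range dependence of symmetric $\alpha$-stable moving averages. Both conditions are read off from one covariance identity, which we verify on exponential functions. The Cauchy--Schwarz inequality then gives short memory, and the positivity of the integrand gives long memory. The same identity shows that the condition for long memory is also necessary, which disproves a conjecture of these authors. A brief proof of their criterion for max-stable processes is included.

AMS Subj. Class.: 60G10, 60G52, 60G70.
\end{abstract}

\section{Introduction}

Long memory has been a theme of time series analysis ever since \citet{Hurst} studied the records of the Nile; see \citet{Sam16} for an account of the theory. For a stationary process with finite variance, the term usually means that the covariance function is not integrable. Heavy-tailed models call for a substitute, and \citet{KS} obtain one by passing from the process to the indicators of its excursions. Below, $T$ is $\RR$ or $\ZZ$, and integrals over $T$ refer to Lebesgue or counting measure, respectively.

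\begin{Definition}\label{def:srd}
Let $X=\{X(t),\,t\in T\}$ be a real-valued stationary process and put
\[
C_t(u,v)=\Cov\big(\ind\{X(0)>u\},\ind\{X(t)>v\}\big).
\]
We call $X$ \emph{short range dependent} (SRD) if every finite measure $\mu$ on $\RR$ satisfies
\begin{equation}\label{eq:srd}
\int_T\int_\RR\int_\RR |C_t(u,v)|\,\mu(\dd u)\,\mu(\dd v)\,\dd t<\infty,
\end{equation}
and \emph{long range dependent} (LRD) otherwise.
\end{Definition}

In discrete time the lag $t=0$ is often omitted, which has no effect on \eqref{eq:srd}. We are mainly concerned with the following processes.

\begin{Definition}[\citealp{ST}]\label{def:ma}
Let $\alpha\in(0,2)$, let $\Lambda$ be a symmetric $\alpha$-stable (S$\alpha$S) random measure on $T$ with control measure $\dd x$, and let $m\in\LL^\alpha(T)$ be nonzero. The \emph{S$\alpha$S moving average} with kernel $m$ is
\[
X(t)=\int_T m(t-x)\,\Lambda(\dd x),\qquad t\in T.
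\]
\end{Definition}

For $T=\ZZ$ this is a linear time series with i.i.d.\ S$\alpha$S innovations. All we use about the stochastic integral is that it is linear and that
\begin{equation}\label{eq:cf}
\EE\exp\Big\{i\int_T h\,\dd\Lambda\Big\}=\exp\Big\{-\int_T|h(x)|^\alpha\,\dd x\Big\},\qquad h\in\LL^\alpha(T).
\end{equation}

The main result of \citet[Theorems 3.4 and 3.5]{MORS} concerns kernels $m\ge0$. It says that $X$ is SRD if $m\in\LL^{\alpha/2}(T)$, and that $X$ is LRD if
\begin{equation}\label{eq:J}
J(m):=\int_T\int_T\big(|m(x)|^\alpha\wedge|m(y)|^\alpha\big)\,\dd x\,\dd y
\end{equation}
is infinite. Their proof starts from a bivariate Fourier inversion formula and uses positive association to remove the modulus in \eqref{eq:srd}. For short memory, they then discard the lags of strong dependence, estimate differences of characteristic functions separately for small and large $\alpha$, and compare the resulting singular integral with a bivariate normal law. Long memory requires a further estimate of that kind of integral. \citet{MS} shorten the upper estimate and extend it to infinitely divisible fields. They rely on the same inversion formula and also discard lags.

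We prove both statements without these steps. Theorem~\ref{thm:id} writes $C_t(u,v)$ as an inner product, and its proof comes down to the formula $\int_0^1Ke^{\tau K}\dd\tau=e^K-1$. Bounding the inner product by the Cauchy--Schwarz inequality gives short memory, even for kernels of either sign (Theorem~\ref{thm:srd}). Keeping only the large jumps in it gives long memory (Theorem~\ref{thm:lrd}). The argument is the same for all $\alpha$, for all lags, and in continuous and discrete time.

The identity itself is not new. It is a form of the covariance representation of \citet{HPS} for infinitely divisible vectors, and testing on exponentials is a standard way to establish such formulas; \citet{LP} give versions for Poisson functionals. The upper bound drawn from it in Corollary~\ref{cor:cs} can also be deduced from the maximal correlation of stable vectors, which \citet{CC} compute by means of the L\'evy--It\^o decomposition and the martingale representation theorem. Earlier bounds in terms of the same integral, obtained by Fourier methods, are due to \citet{PTA}. None of these results is assumed here. Our contribution is to reduce both memory criteria to the one identity, with an elementary proof of every step.

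This approach also closes the gap between the two criteria. \citet[Remark 3.8]{MORS} conjectured that $X$ is LRD exactly when $m\notin\LL^{\alpha/2}$. We show that, for $m\ge0$, it is LRD exactly when $J(m)=\infty$, so that the conjecture fails for every $\alpha$. To our knowledge, this is new.

The paper is organized as follows. Section~\ref{sec:id} contains the identity, and Section~\ref{sec:ma} applies it to moving averages. Section~\ref{sec:max} gives a condensed proof of the criterion for max-stable processes. The necessity of $J(m)=\infty$, on which the other proofs do not depend, is shown in the Appendix.

\section{From Exponentials to Covariance of Indicators}\label{sec:id}

Let $\nu(\dd z)=c_\alpha|z|^{-1-\alpha}\dd z$ on $\RR$, with $c_\alpha>0$ chosen so that $\int_\RR(1-\cos z)\,\nu(\dd z)=1$. By a change of variables, every measurable $h\ge0$ with $h(0)=0$ satisfies
\begin{equation}\label{eq:scale}
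\int_\RR h(cz)\,\nu(\dd z)=|c|^\alpha\int_\RR h(z)\,\nu(\dd z),\qquad c\in\RR.
\end{equation}
It follows that
\begin{equation}\label{eq:levy}
\int_\RR(e^{ipz}-1)(e^{-iqz}-1)\,\nu(\dd z)=|p|^\alpha+|q|^\alpha-|p-q|^\alpha,\qquad p,q\in\RR.
\end{equation}
Indeed, the integrand is bounded by $4\wedge|pq|z^2$, its imaginary part is odd, and its real part is $(1-\cos pz)+(1-\cos qz)-(1-\cos(p-q)z)$.

Fix real functions $a,b$ with $\int_T|a|^\alpha\dd x=\int_T|b|^\alpha\dd x=1$, and put $U=\int_Ta\,\dd\Lambda$ and $V=\int_Tb\,\dd\Lambda$. Let $Z$ have the common law of $U$ and $V$, so that $\EE e^{isZ}=e^{-|s|^\alpha}$. Let $\tau$ be uniform on $(0,1)$, with $Z$, $\tau$ and $(U,V)$ independent. For a bounded Borel function $f$, define
\[
\widetilde U=\tau^{1/\alpha}U+(1-\tau)^{1/\alpha}Z,\qquad
D^U_f(z)=\EE_Z\big[f(\widetilde U+z)-f(\widetilde U)\big],
\]
where $\EE_Z$ integrates over $Z$ only. Thus $D^U_f(z)$ is the mean effect of a jump of size $z$ after part of $U$ has been resampled. Define $\widetilde V$ and $D^V_g$ in the same way, with the same $\tau$. For complex random variables, $\Cov$ is conjugate linear in its second argument.

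\begin{Theorem}\label{thm:id}
Let $f=\ind_{(u,\infty)}$ and $g=\ind_{(v,\infty)}$, where $u,v\in\RR$. Then
\begin{equation}\label{eq:id}
\Cov\big(f(U),g(V)\big)=\int_T\int_\RR\EE\Big[D^U_f\big(a(x)z\big)\,\overline{D^V_g\big(b(x)z\big)}\Big]\,\nu(\dd z)\,\dd x,
\end{equation}
and the integral converges absolutely.
\end{Theorem}

\begin{proof}
Write $F_f=D^U_f(a(x)z)$ and $G_g=D^V_g(b(x)z)$. We show that these lie in $H=\LL^2(\dd x\otimes\nu\otimes\PP)$ and that $\langle F_f,G_g\rangle_H=\Cov(f(U),g(V))$.

First take $f(y)=e^{isy}$ and $g(y)=e^{iry}$ instead of indicators. Then
\[
F_f=\big(e^{isa(x)z}-1\big)\cdot\exp\big\{is\tau^{1/\alpha}U-(1-\tau)|s|^\alpha\big\},
\]
and similarly for $G_g$. Both belong to $H$ by \eqref{eq:levy}. Put
\[
S=|s|^\alpha+|r|^\alpha,\qquad K=S-\int_T|sa(x)-rb(x)|^\alpha\,\dd x.
\]
The inner product factorizes. By \eqref{eq:levy}, the integral over $(x,z)$ equals $K$. By \eqref{eq:cf}, the expectation over $(U,V)$ for fixed $\tau$ equals $e^{-(1-\tau)S}e^{-\tau(S-K)}=e^{-S}e^{\tau K}$. Hence
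\[
\langle F_f,G_g\rangle_H=e^{-S}\int_0^1Ke^{\tau K}\,\dd\tau=e^{K-S}-e^{-S}=\Cov\big(e^{isU},e^{irV}\big).
\]
By linearity, \eqref{eq:id} holds for all trigonometric polynomials $f,g$. Taking $b=a$ and $g=f$ shows that they satisfy $\|F_f\|_H^2=\Var f(U)$.

Now let $f=\ind_{(u,\infty)}$. Choose a continuous periodic function with values in $[0,1]$ that equals $f$ on $[-n,n]\setminus(u,u+1/n)$, and a trigonometric polynomial $f_n$ within uniform distance $1/n$ of it. Then $f_n\to f$ boundedly at every point, so $F_{f_n}\to F_f$ pointwise. Moreover,
\[
\|F_{f_n}-F_{f_k}\|_H^2=\Var\big(f_n(U)-f_k(U)\big)\to0,\qquad n,k\to\infty.
\]
Therefore $F_{f_n}\to F_f$ in $H$. The same applies to $g$, and \eqref{eq:id} passes to the limit.
\end{proof}

\begin{Corollary}\label{cor:cs}
For $f,g$ as in Theorem~\ref{thm:id},
\[
\big|\Cov\big(f(U),g(V)\big)\big|\le\sqrt{\Var f(U)\,\Var g(V)}\int_T|a(x)b(x)|^{\alpha/2}\,\dd x.
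\]
\end{Corollary}

\begin{proof}
By \eqref{eq:scale}, the case $b=a$, $g=f$ of \eqref{eq:id} reads $\int_\RR\EE|D_f^U(z)|^2\nu(\dd z)=\Var f(U)$. Using \eqref{eq:scale} again, we get for each $x$
\[
\int_\RR\EE\big|D_f^U(a(x)z)\big|^2\,\nu(\dd z)=|a(x)|^\alpha\Var f(U),
\]
and likewise for $g$, $V$ and $b$. Now apply the Cauchy--Schwarz inequality in \eqref{eq:id} with $x$ fixed.
\end{proof}

\section{Memory of $\alpha$-stable Moving Averages}\label{sec:ma}

Multiplying $m$ by a positive constant merely rescales the levels $u,v$. In the proofs we may therefore assume that $\|m\|_\alpha^\alpha:=\int_T|m|^\alpha\dd x=1$, and we apply Section~\ref{sec:id} with
\[
a(x)=m(-x),\qquad b(x)=m(t-x),\qquad (U,V)=(X(0),X(t)).
\]
Put $\rho_t=\int_T|m(-x)m(t-x)|^{\alpha/2}\dd x$. For $m\ge0$, this is the $\alpha$-spectral covariance used by \citet{MORS}.

\begin{Theorem}\label{thm:srd}
Let $X$ be a S$\alpha$S moving average with kernel $m$. Then
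\[
|C_t(u,v)|\le\frac{\rho_t}{4\|m\|_\alpha^\alpha}\qquad\text{for all }t\in T,\ u,v\in\RR.
\]
In particular, $X$ is SRD if $\int_T\rho_t\,\dd t<\infty$ or, equivalently, if $m\in\LL^{\alpha/2}(T)$.
\end{Theorem}

\begin{proof}
An indicator has variance at most $1/4$, so the bound is Corollary~\ref{cor:cs}. Thus the integral in \eqref{eq:srd} is at most $\frac14\mu(\RR)^2\int_T\rho_t\,\dd t$. By Tonelli's theorem, $\int_T\rho_t\,\dd t=\big(\int_T|m|^{\alpha/2}\dd x\big)^2$.
\end{proof}

For long memory, we use that one large jump lifts both $X(0)$ and $X(t)$ above a given level.

\begin{Theorem}\label{thm:lrd}
Let $X$ be a S$\alpha$S moving average with kernel $m\ge0$. If $J(m)=\infty$, then $X$ is LRD.
\end{Theorem}

\begin{proof}
Choose $L>0$ with $\PP(|Z|>L)\le1/4$, and take $f=g=\ind_{(2L,\infty)}$. Since $f$ is nondecreasing and $a,b\ge0$, the two factors in \eqref{eq:id} are both nonnegative for $z>0$ and both nonpositive for $z<0$. So we obtain a lower bound by restricting the domain of integration.

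The event $A=\{|U|\le L,\,|V|\le L\}$ has probability at least $1/2$. If $A$ occurs and $|Z|\le L$, then $\widetilde U,\widetilde V\in[-2L,2L]$. Hence, on $A$, we have $D^U_f(z)\ge3/4$ and $D^V_f(z)\ge3/4$ for all $z>4L$. By \eqref{eq:id} and \eqref{eq:scale},
\[
C_t(2L,2L)\ge\frac9{32}\int_T\nu\big\{z:(a(x)\wedge b(x))\,z>4L\big\}\,\dd x
=c\int_T\big(m^\alpha(-x)\wedge m^\alpha(t-x)\big)\,\dd x,
\]
where $c=\frac9{32}\,\nu((4L,\infty))>0$. The right-hand side has integral $c\,J(m)=\infty$ over $t$. Thus \eqref{eq:srd} fails for the Dirac measure at $2L$.
\end{proof}

This completes the proof of the main result of \citet{MORS}, including its version for linear time series. The next theorem goes beyond it.

\begin{Theorem}\label{thm:iff}
Let $X$ be a S$\alpha$S moving average with kernel $m$. If $J(m)<\infty$, then $X$ is SRD. Consequently, for $m\ge0$, the process $X$ is LRD if and only if $J(m)=\infty$.
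\end{Theorem}

\begin{proof}
See the Appendix.
\end{proof}

\begin{Example}
Let $T=\RR$ and $m(x)=(x\log x)^{-2/\alpha}$ for $x\ge e$, with $m(x)=0$ otherwise. Then $m\in\LL^\alpha(\RR)$, while $m^{\alpha/2}(x)=1/(x\log x)$ is not integrable. Since $m$ decreases on $[e,\infty)$,
\[
J(m)=2\int_e^\infty\frac{x-e}{x^2\log^2x}\,\dd x\le2.
\]
So $X$ is SRD although $m\notin\LL^{\alpha/2}(\RR)$, contrary to the conjecture mentioned in the introduction.
\end{Example}

\section{Memory of Max-stable Processes}\label{sec:max}

For completeness, we also prove Theorem 4.3 of \citet{MORS}. We follow their route through the spectral representation, but avoid its case distinctions and series expansion.

Let $X$ be a stationary max-stable process with $\PP(X(t)\le u)=\exp(-u^{-\alpha})$ for $u>0$, where now $\alpha>0$ is arbitrary. By the spectral representation \citep[Chapter 5]{Res}, for each $t$ there are random variables $W_0,W_t\ge0$ with mean one such that
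\begin{equation}\label{eq:spec}
\PP\big(X(0)\le u,\,X(t)\le v\big)=\exp\big\{-\EE\big[u^{-\alpha}W_0\vee v^{-\alpha}W_t\big]\big\},\qquad u,v>0.
\end{equation}
The extremal coefficient of $X$ is $\theta_t=\EE[W_0\vee W_t]$.

\begin{Theorem}
For all $t,u,v$ we have $0\le C_t(u,v)\le2-\theta_t$, and $C_t(1,1)\ge e^{-2}(2-\theta_t)$. In particular, $X$ is LRD if and only if $\int_T(2-\theta_t)\,\dd t=\infty$.
\end{Theorem}

\begin{proof}
The covariance vanishes unless $u,v>0$. In that case, put $p=u^{-\alpha}$, $q=v^{-\alpha}$ and $\delta=2-\theta_t=\EE[W_0\wedge W_t]\in[0,1]$. Since $x\vee y=x+y-x\wedge y$, relation \eqref{eq:spec} gives
\[
C_t(u,v)=e^{-p-q}(e^K-1),\qquad K=\EE[pW_0\wedge qW_t]\in[0,(p+q)\delta].
\]
By convexity, $e^{(p+q)\delta}-1\le\delta(e^{p+q}-1)$, so $0\le C_t(u,v)\le\delta$. For $u=v=1$ we have $K=\delta$, so $C_t(1,1)\ge e^{-2}\delta$. Integrating over $t$ gives the last claim. Both bounds hold for each $t$ separately, so the proof applies to any index set.
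\end{proof}

\appendix
\section{Appendix}

Put $\beta=\frac12+\frac\alpha4$ and $w(z)=(1\wedge|z|)^\beta$. Since $\alpha<2$, we have $\beta>\alpha/2$.

\begin{Lemma}\label{lem:w}
There is a constant $M$, depending only on $\alpha$, such that $\EE|D^U_f(z)|^2\le Mw(z)^2$ for all $z\in\RR$ and all $f=\ind_{(u,\infty)}$, $u\in\RR$.
\end{Lemma}

\begin{proof}
The characteristic function of $Z$ is integrable, so $Z$ has a density bounded by some $\kappa<\infty$. The quantity $|D^U_f(z)|$ is the probability, given $\tau$ and $U$, that $\widetilde U$ falls into an interval with endpoints $u$ and $u-z$. Hence
\[
|D^U_f(z)|\le1\wedge\frac{\kappa|z|}{(1-\tau)^{1/\alpha}}\le\frac{(\kappa|z|)^{\alpha/2}}{\sqrt{1-\tau}}.
\]
Given $\tau$ alone, $\widetilde U$ has the law of $Z$, so $\EE\big[|D^U_f(z)|\,\big|\,\tau\big]\le\kappa|z|$. Multiplying the two bounds and integrating over $\tau$, we get $\EE|D^U_f(z)|^2\le2(\kappa|z|)^{2\beta}$. Together with $|D^U_f(z)|\le1$, this proves the claim.
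\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Apply the Cauchy--Schwarz inequality to the expectation in \eqref{eq:id}. By Lemma~\ref{lem:w},
\[
|C_t(u,v)|\le M\int_T\int_\RR w\big(m(-x)z\big)\,w\big(m(t-x)z\big)\,\nu(\dd z)\,\dd x.
\]
Let $\|\cdot\|$ denote the norm of $\LL^2(\nu)$, and put
\[
\Phi(z)=\int_Tw\big(m(x)z\big)\,\dd x,\qquad N(z)=\int_T\ind\{|m(x)z|>1\}\,\dd x.
\]
By Tonelli's theorem, the integral in \eqref{eq:srd} is at most $M\mu(\RR)^2\|\Phi\|^2$. Also, by \eqref{eq:scale},
\[
\|N\|^2=\int_T\int_T\nu\big\{z:(|m(x)|\wedge|m(y)|)\,|z|>1\big\}\,\dd x\,\dd y=\nu\{|z|>1\}\,J(m)<\infty.
\]
Since $w(z)=\int_0^1\beta q^{\beta-1}\ind\{|z|>q\}\,\dd q$, we have $\Phi(z)=\int_0^1\beta q^{\beta-1}N(z/q)\,\dd q$. Minkowski's inequality and \eqref{eq:scale} now give
\[
\|\Phi\|\le\|N\|\int_0^1\beta q^{\beta-1-\alpha/2}\,\dd q=\frac{\beta}{\beta-\alpha/2}\,\|N\|<\infty.
\]
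Thus $X$ is SRD. The equivalence for $m\ge0$ follows from this and Theorem~\ref{thm:lrd}.
\end{proof}

\end{document}
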